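\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Leb}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\newcommand{\Ih}{I^{\mathrm{hom}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title[Convex homogenization under exact PDE constraints]{Two-scale limits and convex homogenization of measures under exact PDE constraints}
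\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homogenized limit of convex integrals with linear growth on measures satisfying $\A\mu=0$, for every homogeneous operator $\A$ with constant coefficients and every bounded convex domain. The result rests on a characterization of the two-scale limits of such measures: each Fourier mode solves a tangent system of $\A$, and there is no other restriction. The usual cell formula, which Arroyo-Rabasa and Diermeier showed to be a lower bound, gives the $\Gamma$-limit for all coercive integrands if and only if the symbol of $\A$ has maximal rank at every non-zero integer frequency. Otherwise the limit is in general non-local. We also treat finitely many scales, and we show that on non-convex domains the $\Gamma$-limit need not exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

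Two-scale convergence, due to Nguetseng \cite{Ng} and Allaire \cite{Al} and extended to measures by Amar \cite{Am}, assigns to an oscillating sequence a \emph{profile} $\sigma(x,\xi)$. Here $x$ lies in a bounded open set $\Omega\subset\R^d$ and $\xi$ in the torus $Z=\R^d/\Zb^d$. To homogenize a convex energy, one minimizes over all profiles that the competitors can produce. Suppose that the competitors take values in $E=\R^N$ and are \emph{$\A$-free}, that is,
\begin{equation}\label{eq:A}
\A\mu=\sum_{|\alpha|=k}A_\alpha\partial^\alpha\mu=0\quad\text{in }\mathcal D'(\Omega),
\end{equation}
with $k\ge1$ and real matrices $A_\alpha$. Then their profiles satisfy
\begin{equation}\label{eq:two}
\A_x\int_Z\sigma\dd\xi=0\qquad\text{and}\qquad\A_\xi\sigma=0 .
\end{equation}
If there is no other restriction, the microstructure can be optimized separately at each $x$. For an integrand $f(x,\xi,z)$ this leads to the \emph{cell formula}
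\begin{equation}\label{eq:cell}
f_{*\A}(x,z)\coloneqq\inf\Big\{\int_Zf(x,\xi,z+w)\dd\xi:\ w\in C^\infty(Z;E),\ \A w=0,\ \int_Zw=0\Big\}.
\end{equation}

Most of the theory assumes that the symbol $\Ab(\eta)=\sum A_\alpha\eta^\alpha$ has constant rank on $\R^d\setminus\{0\}$. For first-order operators of this kind, Fonseca \& Kr\"omer \cite{FK} showed that \eqref{eq:two} characterizes two-scale limits in $L^p$, $p>1$. Homogenization theorems under constant rank, which also cover non-convex integrands, were obtained by Braides, Fonseca \& Leoni \cite{BFL} and Dal Maso, Ferreira \& Fonseca \cite{DFF} for $p>1$, and by Matias, Morandotti \& Santos \cite{MMS} for linear growth. Outside this framework, non-local limits were found by Kreisbeck \& Kr\"omer \cite{KK} for thin films and by Davoli \& Fonseca \cite{DF} for operators with oscillating coefficients.

The closest result to ours is that of Arroyo-Rabasa \& Diermeier \cite[Theorem~1.3]{AD}. They consider convex integrands with linear growth under \eqref{eq:A}, with no restriction on the order or the rank. Their theorem states that the $\Gamma$-$\liminf$ is given by the cell formula. The argument in \cite[Section~6.2]{AD} proves that the cell formula is a lower bound.

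The opposite inequality fails in general, because \eqref{eq:two} is incomplete. Take $d=2$, $N=1$ and $\A=\partial_2$. The profile $a(x)\cos(2\pi\xi_1)$ satisfies \eqref{eq:two} for every smooth $a$, and it can be produced if one only asks that $\A\mu_\eps\to0$ in $W^{-1,p}$. Exact solutions produce it only if $\partial_2a=0$. We identify all such additional equations, for every $\A$, and deduce the $\Gamma$-limit.

\subsection{Main results}

Let $P=\C[\eta_1,\dots,\eta_d]$ and $D=\nabla/(2\pi\ii)$. A row $p\in P^N$ acts on $\C^N$-valued distributions by $p(D)v=\sum_lp_l(D)v_l$. We say that $v$ \emph{solves} a submodule $L\subset P^N$ if $p(D)v=0$ for all $p\in L$. Let $M\subset P^N$ be the module generated by the rows of $\Ab$, and set
\[
M^\omega\coloneqq\{p(\omega+\cdot):p\in M\},\qquad\omega\in\R^d .
\]

\begin{definition}[tangent system]
The \emph{initial form} of $q\in P^N\setminus\{0\}$ is its non-zero homogeneous part of lowest degree. The \emph{tangent system} $T_mM$ of $\A$ at $m\in\R^d$ is the module spanned by the initial forms of the non-zero elements of $M^m$.
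\end{definition}

Thus $T_0M=M$. For a single scalar equation, $T_mM$ is generated by the first non-zero term in the Taylor expansion of $\Ab$ at $m$. This term is the localization of Atiyah, Bott \& G\aa rding \cite{ABG}, and at a simple zero of $\Ab$ it gives the transport equation of geometric optics.

\subsubsection{Two-scale limits of $\A$-free measures}
Throughout, $\eps\searrow0$ is an arbitrary sequence and $X_\eps(x)\coloneqq(x,x/\eps)\in\Omega\times Z$. We write $\M$ for finite Radon measures, in duality with $C_0$. A sequence $(\mu_\eps)\subset\M(\Omega;E)$ \emph{two-scale converges} to $\sigma\in\M(\Omega\times Z;E)$ if $(X_\eps)_\#\mu_\eps\ws\sigma$. The convergence is \emph{area-strict} if also $\langle\mu_\eps\rangle(\Omega)\to\langle\sigma\rangle(\Omega\times Z)$. Here $\langle\nu\rangle$ is the total variation of the pair $(\Leb,\nu)$, and $\Leb$ is the Lebesgue measure of the underlying space. The \emph{modes} of $\sigma$ are the measures
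\[
\sigma_m(B)\coloneqq\int_{B\times Z}e^{-2\pi\ii m\cdot\xi}\dd\sigma(x,\xi),\qquad B\subset\Omega,\quad m\in\Zb^d,
\]
and we define
\[
\Sc(\Omega)\coloneqq\{\sigma\in\M(\Omega\times Z;E):\ \sigma_m\text{ solves }T_mM\text{ in $\Omega$ for every }m\in\Zb^d\}.
\]

\begin{theorem}[two-scale limits]\label{thm:limits}
Let $\Omega$ be bounded, open and convex, and let $\sigma\in\M(\Omega\times Z;E)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\sigma$ is the two-scale limit of a sequence of $\A$-free measures on $\Omega$;
\item $\sigma\in\Sc(\Omega)$;
\item there are $\A$-free fields $u_\eps\in C^\infty(\R^d;E)$ whose restrictions to $\Omega$ two-scale converge area-strictly to $\sigma$.
\end{enumerate}
\end{theorem}

\subsubsection{Applications to homogenization}
We call $f:\overline\Omega\times Z\times E\to[0,\infty)$ \emph{admissible} if it is continuous, convex in $z$, and has a finite strong recession function
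\[
f^\infty(x,\xi,z)\coloneqq\lim_{\substack{(x',\xi',z')\to(x,\xi,z)\\t\to\infty}}\frac{f(x',\xi',tz')}t\qquad\text{on }\overline\Omega\times Z\times E.
\]
It is \emph{coercive} if $f\ge c|z|-C$ for some $c,C>0$. Some bound from below is needed, because mass can escape to $\partial\Omega$: for $\A=0$, $N=1$ and $f=z$, the $\Gamma$-limit is $-\infty$.

For $\mu=\mu^{ac}\Leb+\mu_s|\mu^s|$, and with the same decomposition of $\sigma$, let
\begin{align*}
I^\eps(\mu)&\coloneqq\int_\Omega f(X_\eps,\mu^{ac})\dd x+\int_\Omega f^\infty(X_\eps,\mu_s)\dd|\mu^s|,\\
\Ih(\mu)&\coloneqq\int_\Omega f_{*\A}(x,\mu^{ac})\dd x+\int_\Omega(f_{*\A})^\infty(x,\mu_s)\dd|\mu^s|,\\
J(\sigma)&\coloneqq\int_{\Omega\times Z}f(x,\xi,\sigma^{ac})\dd x\dd\xi+\int_{\Omega\times Z}f^\infty(x,\xi,\sigma_s)\dd|\sigma^s|,
\end{align*}
where $(f_{*\A})^\infty(x,z)=\lim_{t\to\infty}f_{*\A}(x,tz)/t$. For an $\A$-free measure $\mu$, the lower and upper $\Gamma$-limits $I'(\mu)$ and $I''(\mu)$ are the infima of $\liminf I^\eps(\mu_\eps)$ and $\limsup I^\eps(\mu_\eps)$ over all $\A$-free sequences $\mu_\eps\ws\mu$. Finally, let
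\begin{equation}\label{eq:I0}
I^0(\mu)\coloneqq\inf\{J(\sigma):\ \sigma\in\Sc(\Omega),\ \sigma_0=\mu\}.
\end{equation}
We write $I^0(\mu;U)$, $I'(\mu;U)$, and so on, when $\Omega$ is replaced by an open subset $U$.

\begin{theorem}[$\Gamma$-limit]\label{thm:hom}
Let $f$ be admissible. On every bounded open set $\Omega$,
\[
I'\ge I^0\ge\Ih .
\]
If $\Omega$ is convex, then $I'=I''=I^0$ for every sequence $\eps\searrow0$.
\end{theorem}

The next theorem says exactly when the lower bound of \cite{AD} is sharp.

\begin{theorem}[validity of the cell formula]\label{thm:cell}
Let $\Omega$ be non-empty, bounded, open and convex. The following are equivalent:
\begin{enumerate}[(i)]
\item the symbol satisfies
\begin{equation}\label{eq:R}\tag{R}
\rank\Ab(m)=\max_{\eta\in\R^d}\rank\Ab(\eta)\qquad\text{for all }m\in\Zb^d\setminus\{0\};
\end{equation}
\item $I^\eps$ $\Gamma$-converges to $\Ih$ for every coercive admissible $f$;
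\item the $\Gamma$-limit is local: for every coercive admissible $f$ and every $\A$-free $\mu$, the function $U\mapsto I^0(\mu;U)$ on convex open subsets of $\Omega$ is the restriction of a positive Borel measure.
\end{enumerate}
Suppose in addition that every linear form on $\R^d$ equals $\ell\cdot u$ for some $\ell\in E$ and some linear $\A$-free field $u$. This is automatic if $k\ge2$. Then (i)--(iii) are also equivalent to
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item statement (ii) restricted to integrands that do not depend on $x$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:R} is weaker than constant rank, as $\partial_1+\sqrt2\,\partial_2$ shows. By a linear change of variables, constant rank is equivalent to the validity of the cell formula for \emph{every} lattice of periods.

Convexity of $\Omega$ cannot simply be dropped from Theorems~\ref{thm:hom} and~\ref{thm:cell}. The $\Gamma$-limit may fail to exist on a simply connected polygon, and on a punctured ball it may fail to exist even under \eqref{eq:R}. See Examples~\ref{ex:polygon} and~\ref{ex:ball}.

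\subsubsection{Several scales}\label{sec:scales}
Let $\eps_1,\dots,\eps_n$ be functions of $\eps$ with $\eps_1\to0$ and $\eps_{i+1}/\eps_i\to0$, as in \cite{AB}. Now take $Z=(\R^d/\Zb^d)^n$ and $X_\eps(x)=(x,x/\eps_1,\dots,x/\eps_n)$. The mode $m=(m_1,\dots,m_n)\in(\Zb^d)^n$ oscillates with frequency
\[
\omega_\eps(m)\coloneqq\frac{m_1}{\eps_1}+\dots+\frac{m_n}{\eps_n}.
\]
The role of $T_mM$ is played by the limit $L_m$ of the modules $M^{\omega_\eps(m)}$, in the sense of Definition~\ref{def:limit}. We define $\Sc(\Omega)$ and $I^0$ with $L_m$ in place of $T_mM$.

\begin{theorem}[multi-scale homogenization]\label{thm:multi}
Along a subsequence, all the limits $L_m$ exist. If $\eps_i=\eps^{a_i}$, no subsequence is needed. Suppose that they exist, that $\Omega$ is bounded, open and convex, and that $f$ is admissible.
\begin{enumerate}[(i)]
\item For every open $U\Subset\Omega$ one has $I''(\mu;U)\le I^0(\mu)\le I'(\mu)$. If $f$ is coercive, then
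\[
\sup_{U\Subset\Omega}I'(\mu;U)=\sup_{U\Subset\Omega}I''(\mu;U)=I^0(\mu).
\]
\item If every $L_m$ is generated by homogeneous rows, then Theorem~\ref{thm:limits} remains true and $I'=I''=I^0$ on $\Omega$ itself. This is the case if $\eps_i=\eps^{a_i}$ with rationally independent exponents. It is also the case under \eqref{eq:R}, and then the $L_m$ do not depend on the scales.
\end{enumerate}
\end{theorem}

Without \eqref{eq:R}, the limit can depend on the exponents although the scales are separated (Example~\ref{ex:wave}). When some $L_m$ is not homogeneous, which requires $n\ge2$, we do not know whether the exhaustion by $U$ in (i) can be removed. Non-convex integrands are not considered here.

\section{Preliminaries and notation}

Until the end of Section~\ref{sec:pde} we use the setting of Section~\ref{sec:scales}, and we keep the term two-scale convergence. The case $n=1$, $\eps_1=\eps$ is that of Theorems~\ref{thm:limits}--\ref{thm:cell}. For $m\ne0$ let $m_*$ be the last non-zero block of $m$. Then
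\begin{equation}\label{eq:freq}
|\omega_\eps(m)|\to\infty,\qquad\frac{\omega_\eps(m)}{|\omega_\eps(m)|}\to\frac{m_*}{|m_*|}.
\end{equation}
By the Riemann--Lebesgue lemma and the density of trigonometric polynomials,
\begin{equation}\label{eq:equi}
\int_\Omega\Phi\circ X_\eps\dd x\to\int_{\Omega\times Z}\Phi\dd x\dd\xi\qquad\text{for all }\Phi\in C(\overline\Omega\times Z).
\end{equation}

\subsection{Measures and integrands}
Let $f$ be admissible. Put $\tilde f(x,\xi,t,z)=tf(x,\xi,z/t)$ for $t>0$, and $\tilde f(x,\xi,0,z)=f^\infty(x,\xi,z)$. This function is continuous, and it is convex and positively $1$-homogeneous in $(t,z)$. In particular $f$ has linear growth and is uniformly Lipschitz in $z$. For a measure $\tau$ with values in $[0,\infty)\times E$ we write $\int\tilde f(\mathrm d\tau)$ for $\int\tilde f(\cdot,\mathrm d\tau/\mathrm d|\tau|)\dd|\tau|$.

Reshetnyak's theorems \cite[Theorems~2.38 and~2.39]{AFP} say that this integral is lower semicontinuous along weak-$*$ convergent sequences, and continuous if the total variations converge as well. To apply them, extend $\tilde f$ to $t<0$ by $+\infty$ and by reflection, respectively, and embed $Z$ in a Euclidean space. Since $X_\eps$ is injective,
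\[
I^\eps(\mu)=\int\tilde f\big(\mathrm d(X_\eps)_\#(\Leb,\mu)\big),\qquad J(\sigma)=\int\tilde f\big(\mathrm d(\Leb,\sigma)\big).
\]
Together with \eqref{eq:equi}, this gives the following.

\begin{lemma}\label{lem:resh}
The functional $J$ is sequentially weak-$*$ lower semicontinuous. If $\mu_\eps$ two-scale converges to $\sigma$, then $\mu_\eps\ws\sigma_0$ and $J(\sigma)\le\liminf I^\eps(\mu_\eps)$. If the convergence is area-strict, then $I^\eps(\mu_\eps)\to J(\sigma)$.
\end{lemma}

The set $\Sc(\Omega)$ is weak-$*$ closed and contains $\mu\otimes\Leb$ for every $\A$-free $\mu$. Hence the infimum in \eqref{eq:I0} is finite, and it is attained if $f$ is coercive.

\subsection{Systems with constant coefficients}
By the Leibniz rule,
\begin{equation}\label{eq:mod}
e^{2\pi\ii\omega\cdot x}v\text{ is $\A$-free}\quad\Longleftrightarrow\quad v\text{ solves }M^\omega .
\end{equation}
A module is \emph{homogeneous} if it is generated by homogeneous rows or, equivalently, if it is invariant under $p\mapsto p(\theta\,\cdot)$ for all $\theta>0$. Dilations then map solutions to solutions. The module $M$ is homogeneous.

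An \emph{exponential solution} is a solution of the form $q(x)e^{2\pi\ii\zeta\cdot x}$, with $\zeta\in\C^d$ and $q$ a $\C^N$-valued polynomial. We use the approximation theorem of Malgrange and Ehrenpreis; see \cite[Section~7.6]{H1}.

\begin{theorem}[approximation]\label{thm:ME}
Let $L\subset P^N$ be a submodule and let $U\subset\R^d$ be open and convex. Every smooth solution of $L$ in $U$ is a limit in $C^\infty(U;\C^N)$ of finite sums of exponential solutions of $L$.
\end{theorem}

For $\rho\in(0,\infty)^d$ we equip $P$ with the submultiplicative norm $\|\sum c_\alpha\eta^\alpha\|_\rho=\sum|c_\alpha|\rho^\alpha$. On $P^s$ we add the norms of the components. The next lemma is proved in the Appendix.

\begin{lemma}[division with bounds]\label{lem:div}
Given finitely many $P$-linear maps $H:P^s\to P^t$ and $R_0>0$, there are $\rho\in(R_0,\infty)^d$ and $C>0$ with the following property. For each of these maps, every $p\in\im H$ can be written as $p=Hy$ with $\|y\|_\rho\le C\|p\|_\rho$.
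\end{lemma}

\section{Localization principles in frequency}

\subsection{Limit systems}
A subscript $\le r$ denotes the elements of degree at most $r$, with $P_{\le r}=0$ for $r<0$. Translations preserve the degree, so $h(r)\coloneqq\dim M^\omega_{\le r}$ does not depend on $\omega$.

\begin{definition}\label{def:limit}
Let $\omega_\eps\in\R^d$. We write $M^{\omega_\eps}\to L$ if, for every $r$, the spaces $M^{\omega_\eps}_{\le r}$ converge in the Grassmannian of $h(r)$-planes in $P^N_{\le r}$ to a space $L^{(r)}$, and $L=\bigcup_rL^{(r)}$.
\end{definition}

The space $L^{(r)}$ consists of the limits of convergent sequences $p_\eps\in M^{\omega_\eps}_{\le r}$. Hence $P_{\le1}L^{(r)}\subset L^{(r+1)}$, and $L$ is a module. Note that $L^{(r)}$ may be smaller than $L_{\le r}$. This construction is the flat limit of algebraic geometry. For a single scalar equation it gives H\"ormander's localizations at infinity \cite[Section~10.2]{H2}.

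\begin{lemma}[existence of limits]\label{lem:exist}\leavevmode
\begin{enumerate}[(a)]
\item Every sequence $M^{\omega_\eps}$ has a convergent subsequence.
\item For every $m\in\R^d$ one has $M^{m/\eps}\to T_mM$.
\item If $\omega_\eps=\sum_i\eps^{-a_i}m_i$, then $M^{\omega_\eps}$ converges as $\eps\to0$. The limit is homogeneous if the $a_i$ are rationally independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the compactness of Grassmannians and a diagonal argument. Since $M$ is homogeneous,
\begin{equation}\label{eq:dil}
M^{\theta\omega}=\{q(\cdot/\theta):q\in M^\omega\}\qquad\text{for all }\theta>0.
\end{equation}

For (b), choose a basis $(q_j)$ of $M^m_{\le r}$ adapted to the filtration by the order of vanishing at $0$. The initial forms of the $q_j$ are then a basis of the span of all initial forms of elements of $M^m_{\le r}$. By \eqref{eq:dil}, the rows $\eps^{-\operatorname{ord}q_j}q_j(\eps\,\cdot)$ are a basis of $M^{m/\eps}_{\le r}$, and they converge to these initial forms. Taking the union over $r$ proves (b).

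For (c), let $(p_j)$ be a basis of $M_{\le r}$ and let $\omega=\sum s_im_i$. The Pl\"ucker vector $\bigwedge_jp_j(\omega+\cdot)$ of $M^\omega_{\le r}$ is a nowhere vanishing polynomial $\sum_\beta W_\beta s^\beta$. Substitute $s_i=\eps^{-a_i}$ and collect equal powers of $\eps$. The result converges projectively to the coefficient of the dominant power, so the limit exists. If the $a_i$ are rationally independent, this coefficient is a single $W_\beta$. The limit is then unchanged when $\omega_\eps$ is replaced by $\theta\omega_\eps$. By \eqref{eq:dil}, each $L^{(r)}$ is invariant under dilations.
\end{proof}

The points of maximal rank play a similar role in the construction of potentials; see H\"ark\"onen, Nicklasson \& Rai\c t\u a \cite{HNR}.

\begin{lemma}[the role of the rank]\label{lem:rank}
Let $\eta_0\in\R^d\setminus\{0\}$.
\begin{enumerate}[(a)]
\item Suppose that $M^{\omega_\eps}\to L$ and $\omega_\eps/t_\eps\to\eta_0$ for some $t_\eps\to\infty$. Then $L$ contains the rows of $\Ab(\eta_0)$. If $\Ab(\eta_0)$ has maximal rank, these rows generate $L$.
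\item If $\Ab(\eta_0)$ does not have maximal rank, there are a homogeneous row $p\in T_{\eta_0}M$ of degree at least one and a vector $v\in\ker\Ab(\eta_0)$ such that $p(\eta)v\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\rank\Ab(\eta_0)$. In suitable real bases,
\[
\Ab=\begin{pmatrix}a&b\\c&e\end{pmatrix},\qquad a(\eta_0)=\mathrm{Id}_r,\qquad b,c,e\text{ vanish at }\eta_0 .
\]
Put $s=(\det a)e-c(\operatorname{adj}a)b$. On the dense set $\{\det a\ne0\}$ we have $\rank\Ab=r+\rank s$. So $r$ is the maximal rank if and only if $s\equiv0$.

(a) The first claim holds because $t_\eps^{-k}\Ab(\omega_\eps+\cdot)\to\Ab(\eta_0)$. If $s\equiv0$, the homogeneous matrix
\[
B=\begin{pmatrix}-(\operatorname{adj}a)b\\(\det a)\mathrm{Id}\end{pmatrix}
\]
satisfies $\Ab B=0$ and $\im B(\eta_0)=\ker\Ab(\eta_0)$. Every $p_\eps\in M^{\omega_\eps}$ therefore satisfies $p_\eps(\eta)B((\omega_\eps+\eta)/t_\eps)=0$. In the limit, $p(\eta)B(\eta_0)=0$ for all $p\in L$. Thus each coefficient of $p$ lies in the row space of $\Ab(\eta_0)$.

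(b) The rows of $(0,s)=(\det a)(c,e)-c(\operatorname{adj}a)(a,b)$ belong to $M$ and vanish at $\eta_0$. One of them is non-zero. After translation by $\eta_0$, its initial form $p$ has positive degree and is supported in the last $N-r$ components. The corresponding basis vectors span $\ker\Ab(\eta_0)$, so one of them serves as $v$.
\end{proof}

\subsection{Lifting of solutions}
The main step is to show that no equation is lost in the limit. The argument adapts the way in which flatness and privileged neighbourhoods are used in complex analytic geometry \cite{Do}.

\begin{proposition}[lifting]\label{prop:lift}
Let $M^{\omega_\eps}\to L$, let $U$ be open and convex, and let $K\subset U$ be compact. For every smooth solution $v$ of $L$ in $U$ there are smooth solutions $v_\eps$ of $M^{\omega_\eps}$ in $\R^d$ such that $v_\eps\to v$ uniformly on $K$.
\end{proposition}

\begin{proof}
We must show that the distance in $C(K;\C^N)$ from $v$ to the smooth solutions of $M^{\omega_\eps}$ in $\R^d$ tends to zero. By Theorem~\ref{thm:ME} and linearity, we may assume that $v=q(x)e^{2\pi\ii\zeta\cdot x}$.

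\emph{Step 1. Generators and relations.}
Homogenizing polynomials with an extra variable $\eta_{d+1}$ identifies $\bigoplus_rL^{(r)}$ with a graded submodule of $\C[\eta_1,\dots,\eta_{d+1}]^N$. By Hilbert's basis theorem there are $g_i\in L^{(r_i)}$, $i=1,\dots,s$, such that
\[
L^{(r)}=\sum_iP_{\le r-r_i}\,g_i\qquad\text{for all }r.
\]
Choose $g_{i,\eps}\in M^{\omega_\eps}_{\le r_i}$ with $g_{i,\eps}\to g_i$. Define $G,G_\eps:P^s\to P^N$ by $Gy=\sum y_ig_i$ and $G_\eps y=\sum y_ig_{i,\eps}$.

Fix $r$ and let $Y_r=\bigoplus_iP_{\le r-r_i}$. The map $G|_{Y_r}$ has rank $h(r)$. The maps $G_\eps|_{Y_r}$ converge to it and take values in the $h(r)$-dimensional spaces $M^{\omega_\eps}_{\le r}$. Rank is lower semicontinuous, so for small $\eps$ they have rank exactly $h(r)$. Consequently
\[
G_\eps(Y_r)=M^{\omega_\eps}_{\le r}\qquad\text{and}\qquad Y_r\cap\ker G_\eps\to Y_r\cap\ker G .
\]
With $r=k$, the first statement gives $\im G_\eps=M^{\omega_\eps}$. The module $\ker G$ has finitely many generators, which all lie in some $Y_r$. By the second statement they are limits of elements of $Y_r\cap\ker G_\eps$. We obtain polynomial matrices $S_\eps\to S$ of bounded degree such that, for small $\eps$,
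\[
\im G=L,\qquad\im G_\eps=M^{\omega_\eps},\qquad\im S=\ker G,\qquad G_\eps S_\eps=0 .
\]

\emph{Step 2. Uniform division.}
Apply Lemma~\ref{lem:div} to $G$ and $S$ with $R_0=1+|\zeta|$, and write $\|\cdot\|=\|\cdot\|_\rho$. In operator norm,
\[
\delta_\eps\coloneqq\|G_\eps-G\|+\|S_\eps-S\|\to0 .
\]
For $p\in M^{\omega_\eps}$ let $\kappa_\eps(p)=\inf\{\|y\|:G_\eps y=p\}$. Take any $y$ with $G_\eps y=p$. There is $y'$ with $Gy'=Gy$ and
\[
\|y'\|\le C\|Gy\|\le C\|p\|+C\delta_\eps\|y\| .
\]
Since $y-y'\in\ker G$, we can write $y-y'=Sw$ with $\|w\|\le C(1+C\|G\|)\|y\|$. The vector
\[
y-S_\eps w=y'+(S-S_\eps)w
\]
is again a preimage of $p$ under $G_\eps$. Its norm is at most $C\|p\|+C'\delta_\eps\|y\|$, with $C'$ independent of $\eps$, $p$ and $y$. Taking the infimum over $y$ gives $\kappa_\eps(p)\le C\|p\|+C'\delta_\eps\kappa_\eps(p)$. Hence, for small $\eps$,
\begin{equation}\label{eq:unif}
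\kappa_\eps(p)\le2C\|p\|\qquad\text{for all }p\in M^{\omega_\eps}.
\end{equation}

\emph{Step 3. Correction of $v$.}
Consider the functional $\lambda(p)=(p(D)v)(0)$ on $P^N$. It vanishes on $L$. It is bounded, because $|D^\alpha v(0)|\le c\,(1+|\alpha|)^{\deg q}R_0^{|\alpha|}$ and $\min_i\rho_i>R_0$. If $p=G_\eps y$, then $\lambda(p)=\lambda((G_\eps-G)y)$. By \eqref{eq:unif}, the restriction of $\lambda$ to $M^{\omega_\eps}$ has norm at most $2C\delta_\eps\|\lambda\|$. By the Hahn--Banach theorem it extends to a functional $\lambda_\eps$ on $P^N$ with $\|\lambda_\eps\|\to0$.

Define an entire function $w_\eps$ by its components
\[
w_{\eps,l}(x)=\sum_\alpha\lambda_\eps(\eta^\alpha e_l)\frac{(2\pi\ii x)^\alpha}{\alpha!},\qquad|w_{\eps,l}(x)|\le\|\lambda_\eps\|\exp\Big(2\pi\sum_i\rho_i|x_i|\Big).
\]
Then $v_\eps=v-w_\eps$ converges to $v$ locally uniformly, and $(p(D)v_\eps)(0)=0$ for all $p\in M^{\omega_\eps}$. Replacing $p$ by $\eta^\alpha p$, we see that all derivatives of the entire function $p(D)v_\eps$ vanish at $0$. Therefore $v_\eps$ solves $M^{\omega_\eps}$.
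\end{proof}

\section{PDE-constrained two-scale limits}\label{sec:pde}

In this section we assume that $M^{\omega_\eps(m)}\to L_m$ for all $m$. Note that $L_0=M$.

\subsection{Rigidity of the modes}

\begin{proposition}\label{prop:nec}
Let $\Omega$ be bounded and open. Every two-scale limit $\sigma$ of $\A$-free measures $\mu_\eps$ belongs to $\Sc(\Omega)$.
\end{proposition}

\begin{proof}
The measures $v_\eps=e^{-2\pi\ii\omega_\eps(m)\cdot x}\mu_\eps$ converge weak-$*$ to $\sigma_m$. Each $p\in L_m$ is a limit of rows $p_\eps\in M^{\omega_\eps(m)}$ of bounded degree, and $p_\eps(D)v_\eps=0$ by \eqref{eq:mod}. Passing to the limit in distributions gives $p(D)\sigma_m=0$.
\end{proof}

\subsection{Generating sequences}

\begin{proposition}\label{prop:gen}
Let $\Omega$ be bounded, open and convex, and let $\sigma\in\Sc(\Omega)$. Assume one of the following:
\begin{enumerate}[(a)]
\item $U\Subset\Omega$ is open and convex, and $|\sigma|(\partial U\times Z)=0$;
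\item $U=\Omega$ and every $L_m$ is homogeneous.
\end{enumerate}
Then there are $\A$-free fields $u_\eps\in C^\infty(\R^d;E)$ that two-scale converge area-strictly to $\sigma$ on $U$.
\end{proposition}

\begin{proof}
Call a finite sum $\Psi(x,\xi)=\sum_mv_m(x)e^{2\pi\ii m\cdot\xi}$ \emph{regular} if it is real and each $v_m$ is a smooth solution of $L_m$ in a convex open neighbourhood of $\overline U$.

\emph{Step 1. Regular profiles.}
Let $\Psi$ be regular. Proposition~\ref{prop:lift} gives solutions $v_{m,\eps}$ of $M^{\omega_\eps(m)}$ in $\R^d$ that converge to $v_m$ uniformly on $\overline U$. Set
\[
u_\eps(x)=\operatorname{Re}\sum_mv_{m,\eps}(x)\,e^{2\pi\ii\omega_\eps(m)\cdot x}.
\]
This field is $\A$-free, by \eqref{eq:mod} and because $\A$ is real. Moreover $u_\eps-\Psi\circ X_\eps\to0$ uniformly on $U$. By \eqref{eq:equi}, $u_\eps$ two-scale converges area-strictly to $\Psi$ on $U$.

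\emph{Step 2. Approximation by regular profiles.}
Let $F_j$ be the Fej\'er kernels on $Z$, and let $\varphi_j$ be non-negative mollifiers on $\R^d$ supported in balls $B_{r_j}$ with $r_j\to0$. Convolution with $\varphi_j\otimes F_j$ replaces the mode $\sigma_m$ by $\widehat F_j(m)\,\varphi_j*\sigma_m$.

In case (a), the profile $\Psi_j=(\varphi_j\otimes F_j)*\sigma$ is thus regular for large $j$, and
\[
\langle\Psi_j\rangle(U\times Z)\le\langle\sigma\rangle((U+B_{r_j})\times Z)\to\langle\sigma\rangle(U\times Z).
\]

In case (b), fix $x_0\in\Omega$ and $\theta_j\searrow1$, and let $T_j(x)=x_0+\theta_j(x-x_0)$. By convexity, $\overline\Omega\subset T_j(\Omega)$. By homogeneity, $\sigma^j=\theta_j^d(T_j\times\mathrm{id})_\#\sigma$ belongs to $\Sc(T_j(\Omega))$. Choose $r_j$ so that $\overline\Omega+B_{2r_j}\subset T_j(\Omega)$. Then $\Psi_j=(\varphi_j\otimes F_j)*\sigma^j$ is regular, and
\[
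\langle\Psi_j\rangle(\Omega\times Z)\le\langle\sigma^j\rangle(T_j(\Omega)\times Z)=\theta_j^d\langle\sigma\rangle(\Omega\times Z).
\]

In both cases $\Psi_j\ws\sigma$ on $U\times Z$. By lower semicontinuity, the areas converge too. The weak-$*$ topology is metrizable on bounded sets, so Step~1 and a diagonal argument finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}
By Lemma~\ref{lem:exist}(b), the limits exist and $L_m=T_mM$. These modules are homogeneous by definition. Proposition~\ref{prop:nec} gives (i)$\Rightarrow$(ii), Proposition~\ref{prop:gen}(b) gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is trivial.\qed

\section{Convex homogenization}

\subsection{Comparison with the cell formula}
The two inequalities in the next proposition are essentially those of \cite[Sections~5 and~6]{AD}. We include the proof because we need the cases of equality.

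\begin{proposition}\label{prop:cell}
Let $n=1$, let $\Omega$ be bounded and open, let $f$ be admissible, and let $\mu$ be $\A$-free. Then
\[
I^0(\mu)\ge\int_\Omega f_{*\A}(x,\mu^{ac})\dd x+\int_\Omega(f^\infty)_{*\A}(x,\mu_s)\dd|\mu^s|\ge\Ih(\mu).
\]
The first inequality is an equality under \eqref{eq:R}. The second is an equality if $f$ is coercive.
\end{proposition}

\begin{proof}
\emph{Step 1. The first inequality.}
Let $\sigma\in\Sc(\Omega)$ with $\sigma_0=\mu$. Let $\lambda$ be the projection of $|\sigma|$ to $\Omega$, let $\kappa=\Leb+\lambda^s$, and let $\chi=\mathrm d\Leb/\mathrm d\kappa\in\{0,1\}$. Disintegration \cite[Theorem~2.28]{AFP} gives $\sigma=\kappa\otimes\vartheta_x$ with $\vartheta_x(Z)=\frac{\mathrm d\mu}{\mathrm d\kappa}(x)$, and
\[
J(\sigma)=\int_\Omega\Big(\int_Z\tilde f\big(x,\xi,\mathrm d(\chi(x)\Leb,\vartheta_x)\big)\Big)\dd\kappa(x).
\]
By Lemma~\ref{lem:rank}(a), $\Ab(m)\sigma_m=0$ for all $m\neq0$. Hence $\vartheta_x$ is $\A$-free on $Z$ for $\kappa$-almost every $x$. Its mollifications are smooth $\A$-free fields with the same mean. By Reshetnyak's continuity theorem on $Z$, the inner integral is at least $f_{*\A}(x,\vartheta_x(Z))$ if $\chi(x)=1$, and at least $(f^\infty)_{*\A}(x,\vartheta_x(Z))$ if $\chi(x)=0$. The inequality follows, since $(f^\infty)_{*\A}$ is positively $1$-homogeneous.

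\emph{Step 2. Equality under \eqref{eq:R}.}
Let $w_1=0,w_2,\dots$ be an $L^1$-dense sequence among the test fields in \eqref{eq:cell}. Given $l$, choose a Borel map $i:\Omega\to\{1,\dots,l\}$ such that $i(x)$ minimizes
\[
\int_Zf(x,\xi,\mu^{ac}(x)+w_i)\dd\xi\quad\Leb\text{-a.e.},\qquad\int_Zf^\infty(x,\xi,\mu_s(x)+w_i)\dd\xi\quad|\mu^s|\text{-a.e.}
\]
Put $\sigma^l=\mu\otimes\Leb+(\Leb+|\mu^s|)\otimes(w_{i(x)}\Leb)$. Then $\sigma^l_0=\mu$, and $\Ab(m)\sigma^l_m=0$ for $m\ne0$. Under \eqref{eq:R}, Lemma~\ref{lem:rank}(a) shows that $\sigma^l\in\Sc(\Omega)$. As $l\to\infty$, the two minima decrease to $f_{*\A}(x,\mu^{ac})$ and $(f^\infty)_{*\A}(x,\mu_s)$. By dominated convergence, $J(\sigma^l)$ tends to the middle term of the statement.

\emph{Step 3. Recession functions.}
Convexity gives $f(x,\xi,z)\le f(x,\xi,0)+f^\infty(x,\xi,z)$, whence $(f_{*\A})^\infty\le(f^\infty)_{*\A}$. If $f$ is coercive, then $f^\infty\ge c|z|$. The continuity of $\tilde f$ then gives, for each $\delta\in(0,1)$, a constant $C_\delta$ with $f\ge(1-\delta)f^\infty-C_\delta$. Hence $(f_{*\A})^\infty\ge(1-\delta)(f^\infty)_{*\A}$, and we let $\delta\to0$.
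\end{proof}

\subsection{Proof of Theorems~\ref{thm:hom} and~\ref{thm:multi}}
The statements on the existence and homogeneity of the $L_m$ follow from Lemma~\ref{lem:exist}, Lemma~\ref{lem:rank}(a) and \eqref{eq:freq}. In particular, under \eqref{eq:R} the module $L_m$, $m\neq0$, is generated by the rows of $\Ab(m_*)$.

\emph{Lower bound.} Let $\mu_\eps\ws\mu$ be $\A$-free. The sequence is bounded. We may therefore pass to a subsequence that realizes $\liminf I^\eps(\mu_\eps)$ and two-scale converges to some $\sigma$. Proposition~\ref{prop:nec} and Lemma~\ref{lem:resh} give $I^0(\mu)\le J(\sigma)\le\liminf I^\eps(\mu_\eps)$. Thus $I^0\le I'$ on every bounded open set. For $n=1$, Proposition~\ref{prop:cell} gives $I^0\ge\Ih$.

\emph{Upper bound.} Let $\Omega$ be convex, and let $\sigma\in\Sc(\Omega)$ with $\sigma_0=\mu$. If all $L_m$ are homogeneous, Proposition~\ref{prop:gen}(b) and Lemma~\ref{lem:resh} give $I''(\mu)\le J(\sigma)$. The proof of Theorem~\ref{thm:limits} also applies unchanged. This proves Theorem~\ref{thm:hom} and Theorem~\ref{thm:multi}(ii).

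In general, every $U\Subset\Omega$ is contained in a homothetic copy $U'\Subset\Omega$ of $\Omega$ with $|\sigma|(\partial U'\times Z)=0$. Proposition~\ref{prop:gen}(a) and $f\ge0$ give $I''(\mu;U)\le J(\sigma)$. Hence $I''(\mu;U)\le I^0(\mu)$.

Finally, let $f$ be coercive and let $U_j\Subset\Omega$ increase to $\Omega$. The minimizers for $I^0(\mu;U_j)$ have bounded mass. A subsequence converges weak-$*$ to some $\sigma\in\Sc(\Omega)$ with $\sigma_0=\mu$. Using lower semicontinuity on each $U_l\times Z$ and letting $l\to\infty$, we get
\[
I^0(\mu)\le J(\sigma)\le\sup_jI^0(\mu;U_j)\le\sup_jI'(\mu;U_j).
\]
This completes the proof of Theorem~\ref{thm:multi}(i).\qed

\subsection{Proof of Theorem~\ref{thm:cell}}
Under \eqref{eq:R}, Proposition~\ref{prop:cell} gives $I^0(\mu;U)=\Ih(\mu;U)$ for all open $U\subset\Omega$ and all coercive $f$. With Theorem~\ref{thm:hom}, this proves (ii), (iii) and (iv).

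Now suppose that \eqref{eq:R} fails at $m$. Let $V=\ker\Ab(m)$. By Lemma~\ref{lem:rank}(b) there are a homogeneous row $p\in T_mM$ of degree $q\ge1$, a vector $v\in V$ and $\gamma\in\R^d$ with $p(\gamma)v\ne0$. Fix $x_0\in\Omega$ and put $a(x)=(\gamma\cdot(x-x_0))^q$. Then
\begin{equation}\label{eq:bad}
p(D)(av)=q!\,(2\pi\ii)^{-q}\,p(\gamma)v\ne0 .
\end{equation}

\emph{Step 1. Failure of (ii) and (iii).}
Take
\[
f(x,\xi,z)=|z-a(x)v\cos(2\pi m\cdot\xi)|.
\]
Since $v\cos(2\pi m\cdot\xi)$ is a test field in \eqref{eq:cell}, we have $\Ih(0)=0$. The only profile with $J(\sigma)=0$ is $av\cos(2\pi m\cdot\xi)$, and by \eqref{eq:bad} it is not in $\Sc(\Omega)$. The infimum in \eqref{eq:I0} is attained, so $I^0(0)>0$ and (ii) fails.

For $x_1\in U\subset\Omega$, the profile $a(x_1)v\cos(2\pi m\cdot\xi)$ is a two-scale limit of $\A$-free plane waves. It belongs to $\Sc(U)$, so $I^0(0;U)\le C\operatorname{diam}(U)\Leb(U)$. Cover $\Omega$ by $O(r^{-d})$ convex sets $U_i=\Omega\cap B_r(y_i)$. Then $\sum_iI^0(0;U_i)=O(r)$, whereas $I^0(0;\Omega)>0$. Thus (iii) fails.

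\emph{Step 2. An integrand independent of $x$.}
Under the additional hypothesis there are an affine $\A$-free field $u$ and $\ell\in E$ with $u(x_0)=0$ and $\ell\cdot u(x)=\gamma\cdot(x-x_0)$. Choose $G\in C_c^\infty(E)$ that agrees near $u(\overline\Omega)$ with a homogeneous polynomial of degree $q+1$ whose derivative along $v$ is $(\ell\cdot z)^q$. Let $\Pi$ be the orthogonal projection onto $V$. For a symmetric map $K$ of $V$ put
\[
c(K)=p(D)\big[K\Pi\nabla G(u)\big](x_0).
\]
This is linear in $K$, and $c(v\otimes v)\ne0$ by \eqref{eq:bad}. Hence $c(K)\ne0$ for some positive definite $K$. With $H=K^{-1}\oplus\mathrm{Id}_{V^\perp}$, define
\[
g_\delta(s,z)=\sqrt{1+Hz\cdot z}+\delta\,G(z)\cos(2\pi s),\qquad f_\delta(\xi,z)=g_\delta(m\cdot\xi,z).
\]
For small $\delta$, the integrand $f_\delta$ is admissible, coercive and strictly convex in $z$. Let $K(z)$ be the inverse of $\Pi\nabla^2g_0(z)|_V$, so that $K(0)=K$.

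Consider the equation
\[
\Pi\nabla_zg_\delta(s,z+w(s))-\int_0^1\Pi\nabla_zg_\delta(t,z+w(t))\dd t=0
\]
in the Banach space of continuous $1$-periodic functions $w:\R\to V$ with mean zero. For $\delta=0$ it is solved by $w=0$, and its linearization in $w$ there is $K(z)^{-1}$. The implicit function theorem gives solutions $w_\delta(z,\cdot)$, continuous in $z$, with
\begin{equation}\label{eq:exp}
w_\delta(z,s)=-\delta\,K(z)\Pi\nabla G(z)\cos(2\pi s)+O(\delta^2)
\end{equation}
uniformly for $z$ in the compact set $u(\overline\Omega)$.

\emph{Step 3. Failure of (iv).}
We use the integrand $f_\delta$ and set
\[
\sigma^\delta(x,\xi)=u(x)+w_\delta(u(x),m\cdot\xi),\qquad\tau=\nabla_zf_\delta(\xi,\sigma^\delta).
\]
The field $\xi\mapsto w_\delta(z,m\cdot\xi)$ is a uniform limit of test fields for \eqref{eq:cell}. Hence $\Ih(u)\le J(\sigma^\delta)$.

Let $\sigma\in\Sc(\Omega)$ be a minimizer for $I^0(u)$. The modes of $\tau$ vanish outside $\Zb m$. For $j\ne0$, the mode $\tau_{jm}$ is orthogonal to $V$, while $\sigma_{jm}$ and $\sigma^\delta_{jm}$ take values in $V+\ii V$. Also $\sigma_0=\sigma^\delta_0$. Approximating $\tau$ uniformly by its Fej\'er sums, we find $\int\tau\cdot\mathrm d(\sigma-\sigma^\delta)=0$. Therefore
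\begin{align*}
J(\sigma)-J(\sigma^\delta)&=\int\big[f_\delta(\xi,\sigma^{ac})-f_\delta(\xi,\sigma^\delta)-\tau\cdot(\sigma^{ac}-\sigma^\delta)\big]\dd x\dd\xi\\
&\quad+\int\big[f_\delta^\infty(\xi,\sigma_s)-\tau\cdot\sigma_s\big]\dd|\sigma^s|.
\end{align*}
By strict convexity, the first integrand is positive unless $\sigma^{ac}=\sigma^\delta$, and the second is always positive.

If (iv) held, then $J(\sigma)=\Ih(u)\le J(\sigma^\delta)$. This forces $\sigma^\delta=\sigma\in\Sc(\Omega)$ for all small $\delta$. By \eqref{eq:exp},
\[
K(u)\Pi\nabla G(u)=-2\lim_{\delta\to0}\delta^{-1}\sigma^\delta_m
\]
would then solve $T_mM$. But $\nabla G(u)$ vanishes to order $q$ at $x_0$, so
\[
p(D)\big[K(u)\Pi\nabla G(u)\big](x_0)=c(K)\ne0 .
\]
This contradiction finishes the proof.\qed

\subsection{Examples}

\begin{example}[diagonal gradients]
Let $\A u=(\partial_2u_1,\partial_1u_2)$ on a square. At $m=(j,0)\ne0$ the tangent system is $\partial_2v_1=0$, $v_2=0$. At $(0,j)$ it is the symmetric one, and off the axes it is $v=0$. So $\Sc(\Omega)$ consists of the profiles whose $i$-th component depends only on $(x_i,\xi_i)$. The field $u(x)=x$ is $\A$-free, so the additional hypothesis of Theorem~\ref{thm:cell} holds. The cell formula therefore fails for some convex integrand $f(\xi,z)$.
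\end{example}

\begin{example}[a critical exponent]\label{ex:wave}
Let $d=3$, $N=1$ and $\Ab(\eta)=\eta_1\eta_2-\eta_3^2$, a wave operator. Take the scales $\eps$ and $\eps^a$ with $a>1$, and the mode $m=(e_3,e_2)$. Then
\[
\Ab(\omega_\eps(m)+\eta)=\eps^{-a}\eta_1-\eps^{-2}-2\eps^{-1}\eta_3+\Ab(\eta).
\]
Hence $L_m$ is generated by $1$ if $a<2$, by $\eta_1-1$ if $a=2$, and by $\eta_1$ if $a>2$. For $f(\xi,z)=|z-\cos(2\pi m\cdot\xi)|$ it follows that $I^0(0)=0$ if and only if $a>2$.
\end{example}

In the last two examples $n=1$ and $f(\xi,z)=g(\xi_1)|z|$, where $g(s)=7+\cos(2\pi s)$. In each we find an $\A$-free $\mu$ and $c>0$ such that
\begin{equation}\label{eq:pin}
I^\eps(\mu)=c\,g(1/\eps),\qquad I^\eps(\mu_\eps)\ge c\,g(1/\eps)-o(1)\quad\text{for all $\A$-free }\mu_\eps\ws\mu .
\end{equation}
The $\Gamma$-limit at $\mu$ is then $8c$ along $\eps=1/j$ and $6c$ along $\eps=1/(j+\frac12)$. So the family $I^\eps$ has no $\Gamma$-limit.

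\begin{example}[a non-convex polygon]\label{ex:polygon}
Let $N=1$, $\A=\partial_2$ and
\[
\Omega=\big((0,2)\times(0,5)\big)\setminus\big(([0,1]\times[1,2])\cup([1,2]\times[3,4])\big).
\]
Let $\mu$ be the length measure on $\{1\}\times(2,3)$. It is $\A$-free, since both endpoints lie on $\partial\Omega$. On $(0,2)\times(2,3)$, an $\A$-free measure $\mu_\eps$ has the form $\nu_\eps\otimes\Leb$. The same formula then holds on the rectangles $(0,1)\times(2,5)$ and $(1,2)\times(0,3)$. Hence
\[
I^\eps(\mu_\eps)\ge18\,|\nu_\eps|((0,2)\setminus\{1\})+g(1/\eps)|\nu_\eps|(\{1\})\ge g(1/\eps)|\nu_\eps|((0,2)).
\]
If $\mu_\eps\ws\mu$, then $\nu_\eps\ws\delta_1$. This gives \eqref{eq:pin} with $c=1$.
\end{example}

\begin{example}[a punctured ball, under \eqref{eq:R}]\label{ex:ball}
Let $\Omega=B_1(e_1)\setminus\{e_1\}\subset\R^3$ and $t_\pm=(1,\pm\sqrt2,0)/\sqrt3$. For $\nu=(\nu^+,\nu^-)$ with values in $\R^2\times\R^2$, set
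\[
(\A\nu)^\pm=\partial_{t_\pm}\nu_1^\pm+\partial_3\nu_2^\pm .
\]
The rank of the symbol drops only at frequencies normal to one of the planes $W_\pm=e_1+\operatorname{span}\{t_\pm,e_3\}$. No non-zero integer vector is normal to them, so \eqref{eq:R} holds.

Let $\nu\in\M(\Omega;\R^4)$ be $\A$-free, and extend it by zero to the ball. Since $|\nu|(B_r(e_1))\to0$ as $r\to0$, a cut-off argument shows that $\A\nu$ annihilates all test functions vanishing at $e_1$. Thus $(\A\nu)^\pm=c_\pm(\nu)\delta_{e_1}$. Testing with a function equal to one near $e_1$ shows that $c_\pm$ is weak-$*$ continuous on $\A$-free measures.

Next, test with $\varphi\psi$, where $\varphi\in C_c^\infty(B_1(e_1))$, $\varphi(e_1)=1$ and $|\nabla\varphi|\le1+\delta$, and where $\psi$ is a cut-off function of the distance to $W_\pm$. The derivatives in $(\A\nu)^\pm$ do not act on $\psi$. Shrinking its support and letting $\delta\to0$ gives $|\nu^\pm|(W_\pm)\ge|c_\pm(\nu)|$.

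On the line $W_+\cap W_-$ the weight equals $g(1/\eps)$, and $|\nu|\ge(|\nu^+|+|\nu^-|)/\sqrt2$. Off this line the two planes are disjoint, and the weight is at least $6\ge g(1/\eps)/\sqrt2$. Therefore
\[
I^\eps(\nu)\ge\frac{g(1/\eps)}{\sqrt2}\big(|c_+(\nu)|+|c_-(\nu)|\big).
\]
Let $\mu^+=\mu^-$ be $(0,1)$ times the length measure on $\{e_1+se_3:0<s<1\}$. Then $c_\pm(\mu)=1$, and \eqref{eq:pin} holds with $c=\sqrt2$.
\end{example}

\appendix

\section{Background on division with bounds}

Lemma~\ref{lem:div} is a polynomial version of the division theorems of Grauert and Hironaka; see \cite{DM} for estimates of this kind. We give a short proof using Gr\"obner bases of modules \cite[Chapter~15]{Ei}.

\begin{proof}[Proof of Lemma~\ref{lem:div}]
Order the monomials $\eta^\alpha e_l$ of $P^t$ lexicographically by $(\alpha_1,\dots,\alpha_d,l)$. For each of the given maps $H$, fix a finite Gr\"obner basis $(h_j)$ of $\im H$, with leading monomials $\hat h_j$ and leading coefficients one. Let $b$ be an integer larger than every $t$ and every exponent that occurs in these bases. Give $\eta^\alpha e_l$ the weight
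\[
w(\alpha,l)=\alpha_1b^d+\dots+\alpha_db+l .
\]
Then $\hat h_j$ has strictly larger weight than the other monomials of $h_j$.

For $R>1$ define $|\sum c_{\alpha,l}\eta^\alpha e_l|_R=\sum|c_{\alpha,l}|R^{w(\alpha,l)}$. This norm is equivalent to $\|\cdot\|_\rho$ with $\rho_i=R^{b^{d+1-i}}$. Choose $R>R_0$ so large that $|h_j-\hat h_j|_R\le\frac12|\hat h_j|_R$ for all the basis elements.

The leading term of a non-zero $p\in\im H$ has the form $c\eta^\beta\hat h_j$. Subtracting $c\eta^\beta h_j$ lowers the leading monomial, and
\[
|p-c\eta^\beta h_j|_R\le|p|_R-\tfrac12|c|\rho^\beta|\hat h_j|_R .
\]
The order is a well-ordering, so repeating this step leads to zero after finitely many steps. Summing the estimates gives $p=\sum_jq_jh_j$ with $\sum_j\|q_j\|_\rho|\hat h_j|_R\le2|p|_R$. Fix $y_j$ with $Hy_j=h_j$. Then $y=\sum_jq_jy_j$ has the required properties.
\end{proof}

\end{document}
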